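\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}

\DeclareMathOperator{\Iso}{Iso}

\begin{document}

\title[Reflexive representability of $k_\omega$-groups]{Reflexive representability of $k_\omega$-groups and Schwartz groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every $k_\omega$-group, Abelian or not, embeds in the isometry group of a reflexive Banach space. The same holds for all locally quasi-convex Schwartz groups, but not for all Schwartz groups.
\end{abstract}

\maketitle

\section*{Introduction}

For a Banach space $E$, let $\Iso(E)$ be the group of its surjective linear isometries with the strong operator topology. A topological group is {\it representable on} $E$ if it is topologically isomorphic to a subgroup of $\Iso(E)$, and it is {\it reflexively representable} if this holds for some reflexive $E$. A Hausdorff group is a {\it $k_\omega$-group} if it is the union of an increasing sequence of compact sets such that a subset is closed whenever its intersections with these sets are closed. A group with an open $k_\omega$-subgroup is called {\it locally} $k_\omega$. A Hausdorff Abelian group is a {\it Schwartz group} \cite{ACDT} if for every neighborhood $U$ of zero there are a neighborhood $V$ of zero and finite sets $F_n$ such that
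\[
V\subset F_n+U_{(n)} \mbox{ for all } n, \quad \mbox{where } U_{(n)}=\{x:\; x,2x,\dots,nx\in U\}.
\]
Locally compact groups are reflexively representable by means of the Haar measure. The two classes just defined keep several features of local compactness, but in general they have no such measure.

\begin{problem} \label{p1}
Is every $k_\omega$-group reflexively representable? Is every Schwartz group reflexively representable?
\end{problem}

Locally $k_\omega$-groups include direct limits of ascending sequences of locally compact groups, complex Kac--Moody groups with the Kac--Peterson topology and their unitary forms, and character groups of metrizable Abelian groups (see \cite{GGH}). Every Abelian $k_\omega$-group is a Schwartz group \cite{ACDT}.

Megrelishvili \cite{Me1} showed that the group of increasing homeomorphisms of $[0,1]$ is not reflexively representable. Ferri and Galindo \cite{FG} showed the same for $c_0$, and they proved that Schwartz locally convex {\it spaces} are reflexively representable. As far as we know, the question about Schwartz groups goes back to their work. Nuclear groups (Banaszczyk, see \cite[\S 4]{Gal}) and free Abelian topological groups \cite{Gal,Usp} are even representable on Hilbert spaces. All these positive results use commutativity and some linear structure. Our main theorem needs neither.

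\begin{theorem} \label{t1}
Every locally $k_\omega$-group is reflexively representable.
\end{theorem}

A {\it character} is a continuous homomorphism into $\mathbb{R}/\mathbb{Z}$, and $|\theta|$ is the distance from $\theta\in\mathbb{R}/\mathbb{Z}$ to zero. For a subset $U$ of an Abelian topological group, let $U^\circ$ be the set of characters $\chi$ with $|\chi|\leqslant 1/4$ on $U$. The set $U$ is {\it quasi-convex} if for every $x\notin U$ there is $\chi\in U^\circ$ with $|\chi(x)|>1/4$. The group is {\it locally quasi-convex} if it has a base of quasi-convex neighborhoods of zero. The second half of Problem \ref{p1} has the following answer.

\begin{theorem} \label{t2}
{\rm (a)} Every locally quasi-convex Schwartz group is reflexively representable.

{\rm (b)} There is a countable metrizable Schwartz group whose characters separate points and which is not reflexively representable.
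\end{theorem}

Galindo \cite{Gal} proved that the character group $\ell_1^\wedge$ of $\ell_1$ is not representable on a Hilbert space. It is a locally quasi-convex $k_\omega$-group, so Theorems \ref{t1} and \ref{t2}(a) both apply to it. We use it to show that neither theorem can be improved to {\it superreflexive} spaces, that is, to spaces with an equivalent uniformly convex norm.

\begin{theorem} \label{t3}
The group $\ell_1^\wedge$ is not representable on any superreflexive space.
\end{theorem}

The method also describes the $T$-sequences of Zelenyuk and Protasov \cite{ZP}. These are the sequences $\mathbf{u}=\{u_n\}$ in an Abelian group $G$ which tend to zero in some Hausdorff group topology. We write $(G,\mathbf{u})$ for $G$ with the finest such topology.

\begin{corollary} \label{c1}
For every $T$-sequence $\mathbf{u}$, the group $(G,\mathbf{u})$ is reflexively representable. Hence a sequence in an Abelian group $G$ is a $T$-sequence if and only if it tends strongly to the identity in some faithful isometric representation of $G$ on a reflexive space.
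\end{corollary}

By a {\it norm} on a group $G$ with identity $e$ we mean a function $p:G\to[0,1]$ such that $p(e)=0$, $p(g^{-1})=p(g)$ and $p(gh)\leqslant p(g)+p(h)$. It may vanish at other points. Since $|p(g)-p(h)|\leqslant p(g^{-1}h)$, a norm which is continuous at $e$ is continuous. By Markov's theorem \cite[\S 3.3]{AT}, every neighborhood of $e$ contains the set $\{q<1\}$ for some continuous norm $q$.

A set $A$ is {\it $p$-precompact} if for every $\varepsilon>0$ it is covered by finitely many left translates of $\{p<\varepsilon\}$. It is {\it precompact} if it is covered by finitely many left translates of each neighborhood of $e$. In the terminology of Krivine and Maurey \cite{KM}, a norm $p$ is {\it stable} if
\begin{equation} \label{01}
\lim_{i,\mathcal U}\lim_{j,\mathcal V}p(x_i^{-1}y_j)=\lim_{j,\mathcal V}\lim_{i,\mathcal U}p(x_i^{-1}y_j)
\end{equation}
for all sequences $\{x_i\},\{y_j\}$ in $G$ and all ultrafilters $\mathcal U,\mathcal V$ on $\mathbb{N}=\{1,2,\dots\}$.

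\section{The Proofs}

By a theorem of Shtern and Megrelishvili \cite{Sh,Me2}, a Hausdorff group is reflexively representable if and only if its continuous weakly almost periodic functions separate $e$ from every closed set not containing $e$. By Grothendieck's double limit criterion, a continuous stable norm is weakly almost periodic. (Both facts are stated in this form in \cite[\S 1]{BBF}.) So the positive results reduce to the following property:

\smallskip
\noindent $(*)$ {\it every neighborhood of $e$ contains $\{p<1\}$ for some continuous stable norm $p$.}
\smallskip

We first construct stable norms on an arbitrary group, asking for continuity only on a given sequence of precompact sets. From this we derive $(*)$ in three cases:
\begin{enumerate}
\item locally $k_\omega$-groups;
\item the groups $(G,\mathbf{u})$;
\item locally quasi-convex Schwartz groups.
\end{enumerate}
The two negative results are proved last.

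\subsection{The case of a sequence of precompact sets}

The stable norm will be an average of a continuum of norms. It plays the part which factorization through a reflexive space \cite{DFJP} plays for linear operators. Put $I=[\frac12,1]$.

\begin{lemma} \label{l1}
Let $p_s$, $s\in I$, be norms on a group $G$. Suppose that for all $s<t$ we have $p_t\leqslant p_s$ and the set $\{p_s<1\}$ is $p_t$-precompact. Then
\begin{equation} \label{1}
p(g)=2\int_I\min\{1,2p_s(g)\}\,ds
\end{equation}
is a stable norm.
\end{lemma}

\begin{proof}
Each $r_s=\min\{1,2p_s\}$ is a norm, and $r_s(g)$ is non-increasing in $s$. Hence $p$ is well defined and is a norm. Fix $\{x_i\},\{y_j\},\mathcal U,\mathcal V$ and set
\[
a(s)=\lim_{i,\mathcal U}\lim_{j,\mathcal V}r_s(x_i^{-1}y_j),\qquad
b(s)=\lim_{j,\mathcal V}\lim_{i,\mathcal U}r_s(x_i^{-1}y_j).
\]
Every non-increasing function $\varphi:I\to[0,1]$ satisfies
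\[
\left|\int_I\varphi(s)\,ds-\frac1{2n}\sum_{l=1}^n\varphi\Big(\frac12+\frac l{2n}\Big)\right|\leqslant\frac1{2n}.
\]
So, for such functions, integration commutes with pointwise limits along ultrafilters. The two sides of (\ref{01}) are therefore $2\int_Ia$ and $2\int_Ib$. We show that $a$ and $b$ differ at no more than one point.

Let $J$ be the set of those $s\in I$ for which, given any $\varepsilon>0$, there are $z,w\in G$ with
\begin{equation} \label{2}
\{i:\; p_s(z^{-1}x_i)<\varepsilon\}\in\mathcal U,\qquad \{j:\; p_s(w^{-1}y_j)<\varepsilon\}\in\mathcal V.
\end{equation}

1) {\it If $s\in J$, then $a(s)=b(s)$.} Indeed, by (\ref{2}) both numbers are within $4\varepsilon$ of $r_s(z^{-1}w)$, and $\varepsilon$ is arbitrary.

2) {\it If $s<t$ and $t\notin J$, then $a(s)=b(s)=1$.} Suppose that $a(s)<1$. Then
\[
P=\Big\{i:\; \lim_{j,\mathcal V}p_s(x_i^{-1}y_j)<\tfrac12\Big\}\in\mathcal U.
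\]
Fix $i_0\in P$ and put $B=x_{i_0}\{p_s<1\}$. Then $\{j:\; y_j\in B\}\in\mathcal V$. For each $i\in P$ there is $j$ such that $p_s(x_i^{-1}y_j)$ and $p_s(x_{i_0}^{-1}y_j)$ are both less than $\frac12$. So $x_i\in B$ for all $i\in P$. The set $B$ is $p_t$-precompact, and an ultrafilter which contains a finite union contains one of its members. Hence $t\in J$, contrary to the assumption. The same argument with the two sequences interchanged gives $b(s)=1$.

By 1) and 2), the equality $a(s)=b(s)$ can fail only at the largest element of $I\setminus J$, if there is one.
\end{proof}

\begin{lemma} \label{l2}
Let $G$ be a topological group, not necessarily Hausdorff, and let $q$ be a continuous norm on $G$. Let $K_1\subset K_2\subset\dots$ be symmetric precompact sets such that $e\in K_1$ and $K_mK_m\subset K_{m+1}$. Then there are a stable norm $p$ on $G$ and neighborhoods $W_m$ of $e$ such that
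\begin{equation} \label{3}
q\leqslant p \mbox{ on } G,\qquad p\leqslant 2^{1-m/2} \mbox{ on } K_m\cap W_m \quad (m\in\mathbb{N}).
\end{equation}
\end{lemma}

\begin{proof}
For $C\subset G$, we write $C^j$ for the set of products of $j$ elements of $C$, and $C^0=\{e\}$.

We use the following standard remark. If $K$ is symmetric and precompact and $O$ is a neighborhood of $e$, then there is a symmetric neighborhood $W$ of $e$ with $cWc^{-1}\subset O$ for all $c\in K$. To see this, take a symmetric neighborhood $N$ with $N^3\subset O$ and a finite set $F$ with $K\subset FN$. Then $K\subset NF^{-1}$, and $W=\bigcap_{f\in F}fNf^{-1}$ is as required.

{\bf 1.} {\it The generating sets.} We define inductively symmetric sets $C_m\ni e$, each contained in some $K_n$. Put $C_1=\{e\}$. Suppose that $C_m$ is defined. The set $C_m^m$ is also contained in some $K_n$. By the remark, there is a symmetric neighborhood $W_m$ of $e$ such that
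\begin{equation} \label{4}
q(cwc^{-1})\leqslant 2^{-m}\quad\mbox{for all } c\in C_m^m,\; w\in W_m.
\end{equation}
Set
\begin{gather*}
A_{m,j}=\{cvc^{-1}:\; c\in C_m^j,\; v\in K_m\cap W_m\},\quad 0\leqslant j\leqslant m,\\
C_{m+1}=(A_{1,1}\cup\dots\cup A_{m,m})^{2^m}.
\end{gather*}
All these sets are symmetric, contain $e$, and lie in some $K_n$. Also $A_{m,j}\subset A_{m,m}$ and $C_m\subset C_{m+1}$.

{\bf 2.} {\it The norms $p_s$.} A {\it letter} is an element $a\in A_{m,j}$ taken together with the pair $(m,j)$. Its {\it level} is $m$ and, for $s\in I$, its {\it $s$-weight} is $2^{j-ms}$. The $s$-weight of a word is the sum of the $s$-weights of its letters. Let $p_s(g)$ be the smaller of $1$ and the infimum of the $s$-weights of the words with product $g$. Here the empty word represents $e$, and $\inf\emptyset=\infty$.

Each $p_s$ is a norm, and $p_t\leqslant p_s$ for $s<t$. By (\ref{4}), every $a\in A_{m,j}$ satisfies $q(a)\leqslant 2^{-m}\leqslant 2^{j-ms}$. Since $q\leqslant 1$ and $A_{m,0}=K_m\cap W_m$, we obtain
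\begin{equation} \label{5}
q\leqslant p_s \mbox{ on } G,\qquad p_s\leqslant 2^{-m/2} \mbox{ on } K_m\cap W_m.
\end{equation}

{\bf 3.} {\it Each $K_n$, and hence each $C_m$, is $p_t$-precompact for all $t\in I$.} Let $m>n$ and choose a neighborhood $W$ of $e$ with $W^{-1}W\subset W_m$. Cover $K_n$ by finitely many left translates of $W$. If $x,y\in K_n$ lie in the same translate, then $x^{-1}y\in K_m\cap W_m$. So $p_t(x^{-1}y)\leqslant 2^{-m/2}$ by (\ref{5}). As $m$ can be arbitrarily large, the assertion follows.

{\bf 4.} {\it If $s<t$, then $\{p_s<1\}$ is $p_t$-precompact.} Fix $r\in\mathbb{N}$. Let $p_s(g)<1$, and write $g=a_1\cdots a_n$ as a word of $s$-weight less than $1$. Call a letter {\it low} if its level is at most $r$, and {\it high} otherwise.

A low letter has $s$-weight at least $2^{-r}$. So the word has fewer than $2^r$ low letters, and the product of any subsequence of them lies in $C_{r+1}$. Let $c$ be the product of all low letters. For a high letter $a_i$, let $c_i$ be the product of the low letters to the right of $a_i$. With all products taken in the original order, we have
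\begin{equation} \label{6}
g=c\prod_{a_i \text{ high}}c_i^{-1}a_ic_i .
\end{equation}

Consider a high letter $a_i\in A_{m,j}$. Its $s$-weight $2^{j-ms}$ is less than $1$, so $j+1\leqslant m$. Moreover, $c_i^{-1}\in C_{r+1}\subset C_m$. Hence $c_i^{-1}a_ic_i\in A_{m,j+1}$. The $t$-weight of this new letter is
\[
2^{j+1-mt}=2^{1-m(t-s)}\cdot 2^{j-ms}\leqslant 2^{1-r(t-s)}\cdot 2^{j-ms}.
\]
Summing over the high letters and using (\ref{6}), we get $p_t(c^{-1}g)\leqslant 2^{1-r(t-s)}$. Thus
\[
\{p_s<1\}\subset C_{r+1}\cdot\{p_t\leqslant 2^{1-r(t-s)}\}\quad\mbox{for every } r.
\]
Since $C_{r+1}$ is $p_t$-precompact by item {\bf 3} and $2^{1-r(t-s)}\to0$, the assertion follows.

{\bf 5.} {\it The norm $p$.} Define $p$ by (\ref{1}). It is stable by items {\bf 2} and {\bf 4} and Lemma \ref{l1}. The inequalities (\ref{3}) follow from (\ref{5}).
\end{proof}

\subsection{The case of locally $k_\omega$-groups}

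\begin{proof}[Proof of Theorem \ref{t1}]
Let $H$ be an open $k_\omega$-subgroup of $G$, and let $K_1\subset K_2\subset\dots$ be compact sets as in the definition of a $k_\omega$-group. Larger compact subsets of $H$ serve equally well. So we may assume that the $K_m$ are symmetric, contain $e$ and satisfy $K_mK_m\subset K_{m+1}$.

Given a neighborhood $U$ of $e$ in $G$, take a continuous norm $q$ on $G$ with $\{q<1\}\subset U$. Let $p$ and $W_m$ be given by Lemma \ref{l2}. Then $p$ is stable and $\{p<1\}\subset U$. If $x,y\in K_n$, $m>n$ and $x^{-1}y\in W_m$, then (\ref{3}) gives
\[
|p(x)-p(y)|\leqslant p(x^{-1}y)\leqslant 2^{1-m/2}.
\]
So the restriction of $p$ to each $K_n$ is continuous, and therefore so is its restriction to $H$. As $H$ is open, $p$ is continuous at $e$, and hence on $G$. This proves $(*)$.
\end{proof}

\subsection{The case $(G,\mathbf{u})$}

\begin{proof}[Proof of Corollary \ref{c1}]
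Let $U$ be a neighborhood of zero in $(G,\mathbf{u})$, and let $q$ be a continuous norm with $\{q<1\}\subset U$. Apply Lemma \ref{l2}, taking for $K_m$ the set of sums of $2^m$ elements of the compact set $\{0\}\cup\{\pm u_n:\; n\in\mathbb{N}\}$. Each set $K_m\cap W_m$ contains $u_n$ for all large $n$. So $p(u_n)\to0$ by (\ref{3}).

Since $G$ is Abelian, $p$ defines a group topology. Its supremum with the topology of $(G,\mathbf{u})$ is a Hausdorff group topology in which $u_n\to0$. By maximality, $p$ is continuous on $(G,\mathbf{u})$. This proves $(*)$, and with it the first assertion and the ``only if'' part of the second. For the ``if'' part, pull back the Hausdorff group topology of $\Iso(E)$ to $G$.
\end{proof}

\subsection{The case of locally quasi-convex Schwartz groups}

\begin{proof}[Proof of Theorem \ref{t2}(a)]
Let $U$ be a quasi-convex neighborhood of zero in $G$. Set
\[
q(x)=\min\Big\{1,\;4\sup_{\chi\in U^\circ}|\chi(x)|\Big\}.
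\]
This is a norm, and $\{q<1\}\subset U$ by quasi-convexity.

If $|\theta|,|2\theta|,\dots,|n\theta|\leqslant\frac14$, then $|\theta|\leqslant\frac1{4n}$, because steps of length at most $\frac14$ cannot jump over the arc $(\frac14,\frac34)$. Hence $q\leqslant\frac1n$ on the neighborhood $U_{(n)}$. So $q$ is continuous and, by the definition of a Schwartz group, some neighborhood $V$ of zero is $q$-precompact. We may assume that $V=-V$.

Let $K_m$ be the set of sums of $2^m$ elements of $V$. As $G$ is Abelian, $q$ defines a group topology, and the sets $K_m$ are precompact in it. Apply Lemma \ref{l2} to $G$ with this topology. We obtain a stable norm $p$ with $\{p<1\}\subset U$. The sets $K_m\cap W_m$ are neighborhoods of zero in the original topology, since $V\subset K_m$ and $q$ is continuous. By (\ref{3}), $p$ is continuous in the original topology. This proves $(*)$.
\end{proof}

\subsection{The case of groups of exponent $2$}

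Let $[\mathbb{N}]^k$ be the family of $k$-element subsets of $\mathbb{N}$. For $\sigma,\tau\in[\mathbb{N}]^k$, put
\[
h_\sigma(i)=\#\{n\in\sigma:\; n\leqslant i\},\qquad \rho(\sigma,\tau)=\max_i|h_\sigma(i)-h_\tau(i)|.
\]
Then $\rho$ is a metric on $[\mathbb{N}]^k$. The next lemma and its proof are due to Kalton \cite{Kal}.

\begin{lemma} \label{l3}
Let $E$ be reflexive, and let $f:[\mathbb{N}]^k\to E$ be a bounded map such that $\|f(\sigma)-f(\tau)\|\leqslant\delta$ whenever $\rho(\sigma,\tau)=1$. Then
\[
\inf\{\|f(\sigma)-f(\tau)\|:\; \rho(\sigma,\tau)=k\}\leqslant2\delta.
\]
\end{lemma}

\begin{proof}
All limits are taken along a fixed free ultrafilter. After subtracting a constant vector from $f$, we may assume that the iterated weak limit $\lim_{n_1}\dots\lim_{n_k}f(\{n_1,\dots,n_k\})$ is zero. Choose $g(\sigma)\in E^*$ of norm at most $1$ with $\langle f(\sigma),g(\sigma)\rangle=\|f(\sigma)\|$.

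Let $m_1<n_1<\dots<m_k<n_k$, $\sigma=\{m_1,\dots,m_k\}$ and $\tau=\{n_1,\dots,n_k\}$. Then $\rho(\sigma,\tau)=1$, so
\[
\|f(\sigma)\|\leqslant\delta+|\langle f(\tau),g(\sigma)\rangle|.
\]
Pass to the limit successively in $n_k,m_k,\dots,n_1,m_1$. Each step replaces just one of the two arguments of the pairing by its weak limit. Hence the last term has iterated limit zero, and $\lim_{m_1}\dots\lim_{m_k}\|f(\sigma)\|\leqslant\delta$.

So, for every $\eta>0$, there are sets $\sigma$ with $\|f(\sigma)\|<\delta+\eta$ and with $\min\sigma$ arbitrarily large. Two such sets with $\max\sigma<\min\sigma'$ satisfy $\rho(\sigma,\sigma')=k$ and $\|f(\sigma)-f(\sigma')\|<2\delta+2\eta$.
\end{proof}

We also need a simple observation. Let $\pi:G\to\Iso(E)$ be a topological group embedding, and let $q$ be a continuous norm on $G$. Replacing $E$ by the $\ell_2$-sum of finitely many copies of $E$, we can find a unit vector $\xi$ and $\varepsilon>0$ such that
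\begin{equation} \label{7}
\|\pi(x)\xi-\pi(y)\xi\|<\varepsilon\quad\Longrightarrow\quad q(y^{-1}x)<1.
\end{equation}
This replacement preserves reflexivity and superreflexivity.

\begin{proof}[Proof of Theorem \ref{t2}(b)]
Let $G$ be the vector space over the two-element field with basis $e_\sigma$, where $\sigma$ runs over $\bigcup_k[\mathbb{N}]^k$. If $\sigma,\tau\in[\mathbb{N}]^k$ and $\rho(\sigma,\tau)=1$, we call $e_\sigma+e_\tau$ a {\it $k$-edge} and give it the weight $1/k$. Let $q(x)$ be the smaller of $1$ and the infimum of the total weights of the representations of $x$ as a sum of edges. Give $G$ the topology defined by the norm $q$.

If $x$ has a non-zero coordinate in $[\mathbb{N}]^k$, then $q(x)\geqslant1/k$. So $G$ is a countable metrizable group, and the coordinate functionals are continuous. They give characters which separate points. Since $2x=0$ for all $x$, we have $U_{(n)}=U$ for every neighborhood $U$ of zero. Thus $G$ is a Schwartz group.

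Let $\sigma,\tau\in[\mathbb{N}]^k$ and $\rho(\sigma,\tau)=k$. In any representation of $e_\sigma+e_\tau$ as a sum of edges, the $k$-edges form a finite multigraph whose only vertices of odd degree are $\sigma$ and $\tau$. These two vertices therefore lie in one component. A path joining them has at least $k$ edges. Hence $q(e_\sigma+e_\tau)=1$.

Suppose that $G$ is representable on a reflexive space, and take $\pi,\xi,\varepsilon$ as in (\ref{7}). By the continuity of $\pi$, there is $k$ such that $\|\pi(x)\xi-\xi\|\leqslant\varepsilon/3$ for all $k$-edges $x$. Apply Lemma \ref{l3} to $f(\sigma)=\pi(e_\sigma)\xi$. It gives $\sigma,\tau\in[\mathbb{N}]^k$ with $\rho(\sigma,\tau)=k$ and $\|f(\sigma)-f(\tau)\|<\varepsilon$. Since $q(e_\sigma+e_\tau)=1$, this contradicts (\ref{7}).
\end{proof}

\subsection{The case $\ell_1^\wedge$}

We identify $\ell_1^\wedge$ with the real space $\ell_\infty$ carrying the topology of uniform convergence on compact subsets of $\ell_1$. By the Banach--Dieudonn\'e theorem, it is a $k_\omega$-group.

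\begin{proof}[Proof of Theorem \ref{t3}]
Let $\mathcal C_k$ be the class of Banach spaces $(E,\|\cdot\|)$ which have a Banach space norm $\|\cdot\|'$ such that $\|x\|\leqslant\|x\|'\leqslant k\|x\|$ and
\[
\min\{\|x+y\|',\|x-y\|'\}\leqslant2-\tfrac1k\quad\mbox{whenever } \|x\|',\|y\|'\leqslant1.
\]
This class is closed under ultraproducts. Its members are reflexive, by James's theorem that uniformly non-square spaces are reflexive \cite{Ja}. Every superreflexive space belongs to $\mathcal C_k$ for all large $k$.

Write $[N]^k$ for the family of $k$-element subsets of $\{1,\dots,N\}$. For a map $f$ from $[N]^k$ to a Banach space, let $\delta(f)$ be the maximum of $\|f(\sigma)-f(\tau)\|$ over the pairs with $\rho(\sigma,\tau)=1$.

{\bf 1.} {\it For every $k$ there is $N_k\geqslant 2k$ with the following property. If $E\in\mathcal C_k$ and $f$ maps $[N_k]^k$ to the unit ball of $E$, then some $\sigma,\tau$ with $\rho(\sigma,\tau)=k$ satisfy}
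\[
\|f(\sigma)-f(\tau)\|\leqslant2\delta(f)+\tfrac1k .
\]
Otherwise there is a counterexample $f_N:[N]^k\to E_N$ for each $N\geqslant2k$. These maps induce a bounded map $f$ from $[\mathbb{N}]^k$ to the ultraproduct of the $E_N$ along a free ultrafilter. Let $\delta$ be the limit of $\delta(f_N)$ along this ultrafilter. Then $\|f(\sigma)-f(\tau)\|\leqslant\delta$ if $\rho(\sigma,\tau)=1$, and $\|f(\sigma)-f(\tau)\|\geqslant2\delta+\frac1k$ if $\rho(\sigma,\tau)=k$. The ultraproduct is reflexive, so this contradicts Lemma \ref{l3}.

{\bf 2.} {\it There is no embedding.} Split $\mathbb{N}$ into consecutive intervals $J_k$ of lengths $N_k$, and set
\[
q(x)=\min\Big\{1,\;\sup_k\max_{i\in J_k}\frac{|x(i)|}k\Big\},\qquad x\in\ell_\infty.
\]
The supremum is the seminorm of uniform convergence on a null sequence in $\ell_1$. So $q$ is a continuous norm on $\ell_1^\wedge$.

For $\sigma\in[N_k]^k$, let $x_\sigma\in\ell_\infty$ take the values $h_\sigma(1),\dots,h_\sigma(N_k)$ on $J_k$ and vanish elsewhere. If $\rho(\sigma,\tau)=k$, then $q(x_\sigma-x_\tau)=1$. If $\rho(\sigma,\tau)=1$, then $x_\sigma-x_\tau$ lies in the unit ball of $\ell_\infty$ and is supported in $J_k$. Any neighborhood of zero in $\ell_1^\wedge$ contains all such vectors once $k$ is large, because compact subsets of $\ell_1$ have uniformly small tails.

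Suppose that $\ell_1^\wedge$ is representable on a superreflexive space $E$, and take $\pi,\xi,\varepsilon$ as in (\ref{7}). Put $f_k(\sigma)=\pi(x_\sigma)\xi$ for $\sigma\in[N_k]^k$. By the continuity of $\pi$, we have $\delta(f_k)\to0$. Choose $k$ such that $E\in\mathcal C_k$ and $2\delta(f_k)+\frac1k<\varepsilon$. By item {\bf 1}, there are $\sigma,\tau$ with $\rho(\sigma,\tau)=k$ and $\|f_k(\sigma)-f_k(\tau)\|<\varepsilon$. Since $q(x_\sigma-x_\tau)=1$, this contradicts (\ref{7}).
\end{proof}

\end{document}
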